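\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\title{\bf An elementary proof of logarithmic energy decay for a coupled heat-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the heat-wave system of Zhang and Zuazua, in which velocities and fluxes are matched along a fixed interface. Fathallah proved an exponential resolvent bound and logarithmic energy decay for it, with no geometric control condition, by means of a microlocal Carleman estimate at the interface.

We give a short, self-contained proof of both results. The velocities of the two media form a single function, which solves a Helmholtz equation on the whole domain with a source controlled by the dissipation. No estimate at the interface is needed. The remaining tools are integration by parts and Plancherel's theorem.
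\end{abstract}

\section{Introduction and results}

The subject of this paper is the long-time behaviour of a linear model of fluid-structure interaction, in which a wave equation loses energy only through its contact with a heat equation. Our aim is a simple proof of the logarithmic decay theorem of Fathallah \cite{F}.

We keep the setting of \cite{F}. The set $\Omega\subset\R^n$ is open, bounded and connected, with smooth boundary $\Gamma$. It is divided into two nonempty smooth open sets $\Omega_1$ and $\Omega_2=\Omega\setminus\overline{\Omega}_1$ by the interface $\gamma=\partial\Omega_1\cap\partial\Omega_2\subset\subset\Omega$. Put $\Gamma_j=\partial\Omega_j\setminus\gamma$, and let $\nu$, $\nu_j$ be the outward unit normals of $\Omega$, $\Omega_j$. The set $\Gamma_j$ may be empty, and $\Omega_j$ may be disconnected. The system is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
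\partial_tu=\Delta u&\mbox{in }(0,\infty)\times\Omega_1,\\
\partial_t^2v=\Delta v&\mbox{in }(0,\infty)\times\Omega_2,\\
u=0&\mbox{on }(0,\infty)\times\Gamma_1,\\
v=0&\mbox{on }(0,\infty)\times\Gamma_2,\\
u=\partial_tv,\quad \partial_{\nu_1}u+\partial_{\nu_2}v=0&\mbox{on }(0,\infty)\times\gamma,\\
(u,v,\partial_tv)|_{t=0}=(u_0,v_0,v_1).
\end{array}\right.
\end{equation}
Both $u$ and $\partial_tv$ represent velocities, that of the fluid and that of the solid.

Rauch, Zhang and Zuazua \cite{RZZ} studied the variant with $u=v$ on $\gamma$. For (\ref{sys}), Zhang and Zuazua \cite{ZZ} showed that the decay is not uniform, and obtained a polynomial rate under a geometric control condition. Duyckaerts \cite{D} improved that rate. Both papers left the general case open, the obstacle being that $v$ gains no regularity near $\gamma$.

Fathallah \cite{F} settled the question. Building on Bellassoued \cite{Be}, she proved a Carleman estimate for the transmission problem, using three microlocal regions, Calder\'on projectors and a pseudodifferential symmetrizer. She combined it with an interpolation inequality of Lebeau and Robbiano \cite{LR} and a semigroup theorem of Burq \cite{B98} (see also \cite{BD}). We know of no other proof. The recent extension to variable heat coefficients by Heymo{\ss} \cite{H} takes her resolvent bound as an input.

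The functional setting is that of \cite{ZZ,F}. Let $H^1_{\Gamma_j}(\Omega_j)$ consist of the functions of $H^1(\Omega_j)$ that vanish on $\Gamma_j$. On the complex Hilbert space
\[
H=L^2(\Omega_1)\times H^1_{\Gamma_2}(\Omega_2)\times L^2(\Omega_2),
\]
with the product norm, define $\A(u_0,v_0,v_1)=(\Delta u_0,v_1,\Delta v_0)$ on
\begin{multline*}
D(\A)=\{(u_0,v_0,v_1)\in H:\ u_0\in H^1_{\Gamma_1}(\Omega_1),\ v_1\in H^1_{\Gamma_2}(\Omega_2),\ \Delta u_0\in L^2(\Omega_1),\\
\Delta v_0\in L^2(\Omega_2),\ u_0=v_1\mbox{ and }\partial_{\nu_1}u_0+\partial_{\nu_2}v_0=0\mbox{ on }\gamma\}.
\end{multline*}
Normal derivatives are taken in $H^{-1/2}(\gamma)$, and $D(\A)$ carries the graph norm. The solution of (\ref{sys}) with datum $U_0$ is $(u,v,\partial_tv)(t)=e^{t\A}U_0$. Its energy is
\[
E(t)=\frac12\int_{\Omega_1}\abs{u}^2dx+\frac12\int_{\Omega_2}\big(\abs{\partial_tv}^2+\abs{\nabla v}^2\big)dx .
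\]
We prove the two main theorems of \cite{F}.

\begin{theo}\label{TR}
There is $C>0$ such that, for all real $\mu$ with $\abs{\mu}\geq1$, the operator $\A-i\mu$ is invertible and
\[
\norm{(\A-i\mu)^{-1}}_{\mathcal L(H)}\leq Ce^{C\abs{\mu}}.
\]
\end{theo}

\begin{theo}\label{DE}
There is $C>0$ such that, for all $U_0\in D(\A)$ and $t\geq0$,
\[
\sqrt{E(t)}\leq\frac{C}{\log(t+2)}\,\norm{U_0}_{D(\A)}.
\]
\end{theo}

The idea is to take as unknown the velocity $w$, equal to $u$ in $\Omega_1$ and to $\partial_tv$ in $\Omega_2$. It belongs to $H^1_0(\Omega)$. At frequency $\mu$, the distribution $(\Delta+\mu^2)w$ is bounded in $H^{-1}(\Omega)$ by the data and by $\norm{\nabla u}_{L^2(\Omega_1)}$, which is the quantity that the dissipation controls. The interface has then disappeared. What remains is an estimate for the Dirichlet Laplacian of $\Omega$, which we prove with one multiplier identity.

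Several ideas are borrowed. The work closest in method is that of Burq \cite{B20} on Kelvin--Voigt damping, where the damping term is treated as an $H^{-1}$ source in a Helmholtz equation. Our Theorem \ref{HE} is a variant of an estimate in \cite[Section 3]{B20}, deduced there from the Carleman estimates of \cite{LR,B98}; see also \cite{IP} for $H^{-1}$ sources. Heymo{\ss} \cite{H} glues the two velocities in his proof of strong stability. The Carleman estimate of Section \ref{S3} is classical in substance, and its weight is that of Fursikov and Imanuvilov \cite{FI}; a similar weighted identity is used for a wave-wave system in \cite{FLZ}. Combining a time cut-off with Plancherel's theorem is also a known device \cite{BZ,HS}. Our contribution is the reduction of (\ref{sys}) to Burq's scheme, together with short direct proofs of each step. No result of these papers is assumed. We use only textbook facts on Sobolev spaces, the Dirichlet problem and Hilbert space operators, and Sard's theorem.

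In Section \ref{S2} we derive Theorem \ref{TR} from an estimate of the energy by the heat dissipation (Theorem \ref{TI}), and derive the latter from the Helmholtz estimate (Theorem \ref{HE}). Section \ref{S3} states the Carleman estimate, deduces Theorem \ref{HE}, and then proves the Carleman estimate. Section \ref{S4} proves Theorem \ref{DE}. Two standard lemmas are proved in Appendices A and B.

\section{Proof of Theorem \ref{TR}}\label{S2}

We write $(\cdot,\cdot)_{\mathcal O}$ and $\norm{\cdot}_{\mathcal O}$ for the scalar product and norm of $L^2(\mathcal O)$, and omit the subscript when $\mathcal O=\Omega$. Constants $C$ are independent of $\mu$ and of the functions involved. Powers of $\abs{\mu}$ are absorbed in $Ce^{C\abs{\mu}}$ without comment.

We identify $(u_0,v_0,v_1)\in H$ with the pair $U=(w,v)$, where $v=v_0$ and $w\in L^2(\Omega)$ equals $u_0$ in $\Omega_1$ and $v_1$ in $\Omega_2$. Set
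\[
\norm{U}_E^2=\norm{w}^2+\norm{\nabla v}_{\Omega_2}^2,\qquad\mbox{so that}\qquad \norm{U}_H^2=\norm{U}_E^2+\norm{v}_{\Omega_2}^2 .
\]
The energy is $\frac12\norm{U}_E^2$. Note that $\norm{\cdot}_E$ is only a seminorm if some component of $\Omega_2$ does not touch $\Gamma$.

\begin{lemm}\label{weak}
Let $\lambda\in\C$, and let $U=(w,v)$ and $F=(f,g)$ be in $H$. Then $U\in D(\A)$ and $(\lambda-\A)U=F$ if and only if $w\in H^1_0(\Omega)$ and
\begin{gather}
\lambda v=w+g\quad\mbox{in }\Omega_2,\label{wa}\\
\lambda(w,\phi)+(\nabla w,\nabla\phi)_{\Omega_1}+(\nabla v,\nabla\phi)_{\Omega_2}=(f,\phi)\quad\mbox{for all }\phi\in H^1_0(\Omega).\label{wb}
\end{gather}
\end{lemm}

\begin{proof}
The conditions $u_0\in H^1_{\Gamma_1}(\Omega_1)$, $v_1\in H^1_{\Gamma_2}(\Omega_2)$ and $u_0=v_1$ on $\gamma$ say exactly that $w\in H_0^1(\Omega)$. For $\phi$ compactly supported in $\Omega_1$ or $\Omega_2$, (\ref{wb}) expresses the equations $\lambda u_0-\Delta u_0=f$ in $\Omega_1$ and $\lambda v_1-\Delta v_0=f$ in $\Omega_2$. Given these, Green's formula reduces (\ref{wb}) for general $\phi$ to $\partial_{\nu_1}u_0+\partial_{\nu_2}v_0=0$ on $\gamma$.
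\end{proof}

The lemma has two immediate consequences. Taking $\phi=w$ in (\ref{wb}), and using $w=\lambda v-g$ in $\Omega_2$, gives the energy identity
\begin{equation}\label{en}
(\operatorname{Re}\lambda)\norm{U}_E^2+\norm{\nabla w}_{\Omega_1}^2=\operatorname{Re}\big[(f,w)+(\nabla g,\nabla v)_{\Omega_2}\big].
\end{equation}
For $\lambda\neq0$, eliminating $v$ shows that $(\lambda-\A)U=F$ is equivalent to finding $w\in H^1_0(\Omega)$ such that, for all $\phi\in H^1_0(\Omega)$,
\begin{equation}\label{red}
\lambda(w,\phi)+(\nabla w,\nabla\phi)_{\Omega_1}+\lambda^{-1}(\nabla w,\nabla\phi)_{\Omega_2}=(f,\phi)-\lambda^{-1}(\nabla g,\nabla\phi)_{\Omega_2}.
\end{equation}

\begin{rema}\label{wp}
This also recovers the well-posedness proved in \cite{ZZ}. By (\ref{en}) with $\lambda=0$, the operator $\A-\frac12$ is dissipative in $H$. By (\ref{red}) with $\lambda=1$, the operator $1-\A$ is onto. So $\A$ generates a $C_0$-semigroup, by the Lumer--Phillips theorem. Identity (\ref{en}) gives $E'(t)=-\norm{\nabla u}_{\Omega_1}^2$ for data in $D(\A)$. By density, $t\mapsto\norm{e^{t\A}U_0}_E$ is nonincreasing for every $U_0\in H$.
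\end{rema}

The key estimate holds at all real frequencies.

\begin{theo}\label{TI}
For all $\mu\in\R$ and $U=(w,v)\in D(\A)$,
\[
\norm{U}_E\leq Ce^{C\abs{\mu}}\big(\norm{(i\mu-\A)U}_E+\norm{\nabla w}_{\Omega_1}\big).
\]
\end{theo}

We first deduce Theorem \ref{TR}. Let $F=(f,g)=(i\mu-\A)U$. By (\ref{en}), $\norm{\nabla w}_{\Omega_1}^2\leq\norm{F}_E\norm{U}_E$. Theorem \ref{TI} thus gives, with $L=Ce^{C\abs{\mu}}$,
\[
\norm{U}_E\leq L\norm{F}_E+L\norm{F}_E^{1/2}\norm{U}_E^{1/2}\leq\big(L+\tfrac12L^2\big)\norm{F}_E+\tfrac12\norm{U}_E .
\]
Hence there is $C_0>0$ such that
\begin{equation}\label{ap}
\norm{U}_E\leq C_0e^{C_0\abs{\mu}}\norm{(i\mu-\A)U}_E\qquad\mbox{for all }\mu\in\R,\ U\in D(\A).
\end{equation}
Now let $\abs{\mu}\geq1$. By (\ref{wa}), $\norm{v}_{\Omega_2}\leq\norm{w}+\norm{g}_{\Omega_2}$, so $\norm{U}_H\leq Ce^{C\abs{\mu}}\norm{F}_H$.

It remains to see that $i\mu-\A$ is onto. Take $\lambda=i\mu$ in (\ref{red}). For $\phi=w$, the two gradient terms on the left have a sum of modulus at least $\norm{\nabla w}^2/(2\abs{\mu})$. By the Lax--Milgram lemma they define an isomorphism from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$. The term $\lambda(w,\phi)$ is a compact perturbation, and we have just proved uniqueness. The Fredholm alternative gives existence, and Theorem \ref{TR} follows.\hfill$\square$

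\bigskip
\noindent{\bf Proof of Theorem \ref{TI}}

\medskip
We use two results, proved in Section \ref{S3} and Appendix A respectively.

\begin{theo}\label{HE}
Let $\omega\subset\Omega$ be open and nonempty. For all $\mu\in\R$ and $w\in H^1_0(\Omega)$,
\[
\norm{w}\leq Ce^{C\abs{\mu}}\big(\norm{(\Delta+\mu^2)w}_{H^{-1}(\Omega)}+\mu^2\norm{w}_\omega\big).
\]
\end{theo}

\begin{lemm}\label{ext}
For each $v\in H^1_{\Gamma_2}(\Omega_2)$ there is $\tilde v\in H^1_0(\Omega)$ such that $\nabla\tilde v=\nabla v$ in $\Omega_2$ and $\norm{\tilde v}_{H^1(\Omega)}\leq C\norm{\nabla v}_{\Omega_2}$.
\end{lemm}

Let $F=(f,g)=(i\mu-\A)U$ and $\delta=\norm{F}_E+\norm{\nabla w}_{\Omega_1}$. We use (\ref{wb}) with $\lambda=i\mu$ three times.

First, multiply (\ref{wb}) by $i\mu$, substitute $i\mu v=w+g$, and add $(1-i\mu)(\nabla w,\nabla\phi)_{\Omega_1}$ to both sides. For all $\phi\in H^1_0(\Omega)$, this gives
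\[
(\nabla w,\nabla\phi)-\mu^2(w,\phi)=i\mu(f,\phi)-(\nabla g,\nabla\phi)_{\Omega_2}+(1-i\mu)(\nabla w,\nabla\phi)_{\Omega_1}.
\]
Therefore
\begin{equation}\label{e1}
\norm{(\Delta+\mu^2)w}_{H^{-1}(\Omega)}\leq C(1+\abs{\mu})\delta .
\end{equation}

Second, fix a ball $\omega\subset\subset\Omega_1$ and a real function $\theta\in C_0^\infty(\Omega_1)$ equal to $1$ on $\omega$. Taking $\phi=\theta^2w$ in (\ref{wb}) gives
\[
i\mu\norm{\theta w}^2+\norm{\theta\nabla w}^2=(\theta f-2\nabla\theta\cdot\nabla w,\theta w).
\]
The imaginary part yields
\begin{equation}\label{e2}
\abs{\mu}\,\norm{w}_\omega\leq\abs{\mu}\,\norm{\theta w}\leq C\delta .
\end{equation}
By (\ref{e1}), (\ref{e2}) and Theorem \ref{HE}, we have $\norm{w}\leq Ce^{C\abs{\mu}}\delta$.

Third, take $\phi=\tilde v$ in (\ref{wb}). Then
\[
\norm{\nabla v}_{\Omega_2}^2=(f-i\mu w,\tilde v)-(\nabla w,\nabla\tilde v)_{\Omega_1}\leq C\big(\delta+\abs{\mu}\,\norm{w}\big)\norm{\nabla v}_{\Omega_2},
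\]
so $\norm{\nabla v}_{\Omega_2}\leq Ce^{C\abs{\mu}}\delta$ as well.\hfill$\square$

\section{Carleman estimate and consequence}\label{S3}

This section involves only $\Omega$ and a nonempty open set $\omega\subset\Omega$.

\subsection{Statement of the Carleman estimate}

The weight is built from the following function, constructed in Appendix B.

\begin{lemm}\label{wt}
There is a real function $\psi\in C^\infty(\overline\Omega)$ such that $\nabla\psi\neq0$ in $\overline\Omega\setminus\omega$ and $\partial_\nu\psi<0$ on $\Gamma$.
\end{lemm}

Fix $K>0$ such that the Hessian satisfies $\psi''\geq-KI$ in $\overline\Omega$. Then fix $\beta>0$ such that $\beta\abs{\nabla\psi}^2>2K$ on the compact set $\overline\Omega\setminus\omega$, and put $\varphi=e^{\beta\psi}$.

\begin{theo}\label{CE}
There are $C>0$ and $N\geq1$ such that, for all $\mu\in\R$, $\tau\geq N(1+\abs{\mu})$ and $h\in H^2(\Omega)\cap H^1_0(\Omega)$,
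\[
\tau^3\norm{e^{\tau\varphi}h}^2\leq C\big(\norm{e^{\tau\varphi}(\Delta+\mu^2)h}^2+\tau^3\norm{e^{\tau\varphi}h}_\omega^2\big).
\]
\end{theo}

\begin{coro}\label{co}
For all $\mu\in\R$ and $h\in H^2(\Omega)\cap H^1_0(\Omega)$,
\[
\norm{h}\leq Ce^{C\abs{\mu}}\big(\norm{(\Delta+\mu^2)h}+\norm{h}_\omega\big).
\]
\end{coro}

\begin{proof}
Take $\tau=N(1+\abs{\mu})$ and use $1\leq e^{\tau\varphi}\leq e^{\tau\max\varphi}$.
\end{proof}

\subsection{Proof of Theorem \ref{HE}}

Let $G=(\Delta+\mu^2)w$, and let $y\in H^1_0(\Omega)$ solve $\Delta y=G$. Then $\norm{y}\leq C\norm{G}_{H^{-1}(\Omega)}$. The difference $h=w-y\in H^1_0(\Omega)$ satisfies
\[
\Delta h=-\mu^2w,\qquad(\Delta+\mu^2)h=-\mu^2y .
\]
By the first equation and elliptic regularity, $h\in H^2(\Omega)$ and $\norm{h}\leq C\mu^2\norm{w}$. By the second equation and Corollary \ref{co}, $\norm{h}\leq Ce^{C\abs{\mu}}(\norm{y}+\norm{w}_\omega)$. Since $w=y+h$, these two bounds give
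\[
\norm{w}\leq\norm{y}+C\mu^2\norm{w}\qquad\mbox{and}\qquad\norm{w}\leq Ce^{C\abs{\mu}}\big(\norm{y}+\norm{w}_\omega\big).
\]
Inserting the second inequality in the right-hand side of the first proves the theorem.\hfill$\square$

\subsection{Proof of the Carleman estimate (Theorem \ref{CE})}

Set
\[
a=2K\beta\varphi,\qquad b=2\varphi''(\nabla\varphi,\nabla\varphi)-a\abs{\nabla\varphi}^2 .
\]
Since $\varphi''=\beta\varphi\,(\psi''+\beta\,\nabla\psi\otimes\nabla\psi)$ and $\nabla\varphi$ is parallel to $\nabla\psi$, we have in $\overline\Omega$
\[
2\varphi''+aI\geq0,\qquad b\geq2\beta\varphi\abs{\nabla\varphi}^2\big(\beta\abs{\nabla\psi}^2-2K\big).
\]
In particular $b\geq c-C\mathbf 1_\omega$ for some $c>0$. Also $\partial_\nu\varphi<0$ on $\Gamma$.

We may assume that $h$ is real. By density, we may also assume that it is smooth on $\overline\Omega$ and zero on $\Gamma$. Put $z=e^{\tau\varphi}h$ and
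\[
V=\tau^2\abs{\nabla\varphi}^2+\mu^2,\qquad q=\Delta\varphi+a,\qquad Sz=\Delta z+Vz,\qquad Mz=2\nabla\varphi\cdot\nabla z+qz .
\]
Expanding $\Delta(e^{-\tau\varphi}z)$ shows that $Sz-\tau Mz=e^{\tau\varphi}(\Delta+\mu^2)h-\tau az$. Hence
\begin{equation}\label{up}
-\tau(Sz,Mz)\leq\tfrac12\norm{Sz-\tau Mz}^2\leq\norm{e^{\tau\varphi}(\Delta+\mu^2)h}^2+C\tau^2\norm{z}^2 .
\end{equation}
On $\Gamma$ we have $z=0$ and $\nabla z=(\partial_\nu z)\nu$. Integration by parts therefore gives
\begin{align*}
-(\Delta z,2\nabla\varphi\cdot\nabla z)&=\int_\Omega\big(2\varphi''(\nabla z,\nabla z)-\Delta\varphi\,\abs{\nabla z}^2\big)dx-\int_\Gamma\partial_\nu\varphi\,(\partial_\nu z)^2d\sigma,\\
-(\Delta z,qz)&=\int_\Omega\big(q\abs{\nabla z}^2-\tfrac12(\Delta q)z^2\big)dx,\\
-(Vz,Mz)&=\int_\Omega(\nabla V\cdot\nabla\varphi-aV)z^2dx=\int_\Omega(\tau^2b-a\mu^2)z^2dx .
\end{align*}
The left-hand sides add up to $-(Sz,Mz)$. On the right, the gradient terms add up to $(2\varphi''+aI)(\nabla z,\nabla z)\geq0$, and the boundary term is nonnegative. Dropping them leaves
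\[
-(Sz,Mz)\geq c\tau^2\norm{z}^2-C\tau^2\norm{z}_\omega^2-C(1+\mu^2)\norm{z}^2 .
\]
Together with (\ref{up}), this yields
\[
c\tau^3\norm{z}^2\leq\norm{e^{\tau\varphi}(\Delta+\mu^2)h}^2+C\tau^3\norm{z}_\omega^2+C\big(\tau^2+\tau(1+\mu^2)\big)\norm{z}^2,
\]
with $c$ and $C$ independent of $\tau$ and $\mu$. If $\tau\geq N(1+\abs{\mu})$, the last term is at most $2CN^{-1}\tau^3\norm{z}^2$. For $N$ large it is absorbed by the left-hand side.\hfill$\square$

\section{Proof of Theorem \ref{DE}}\label{S4}

The decay follows directly from (\ref{ap}). Let $U_0\in D(\A)$ and $U(t)=e^{t\A}U_0$, so that $U'(t)=e^{t\A}\A U_0$. By Remark \ref{wp}, both $\norm{U(t)}_E$ and $\norm{U'(t)}_E$ are nonincreasing. It therefore suffices to estimate $\norm{U(T)}_E$ for $T\geq1$.

Let $\chi(t)=\sin(\pi t/T)$. For $W:[0,T]\to H$, write $\widehat W(\mu)=\int_0^Te^{-i\mu t}W(t)\,dt$. Since $U$ is continuous with values in $D(\A)$, we have $\widehat{\chi U}(\mu)\in D(\A)$. Since $\chi(0)=\chi(T)=0$, integration by parts gives
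\[
i\mu\,\widehat{\chi U}=\widehat{\chi'U}+\widehat{\chi U'},\qquad\mbox{that is,}\qquad(i\mu-\A)\widehat{\chi U}=\widehat{\chi'U}.
\]
Let $R>0$. For $\abs{\mu}>R$ use the first identity, and for $\abs{\mu}\leq R$ use the second one and (\ref{ap}). In both cases,
\[
\norm{\widehat{\chi U}(\mu)}_E\leq\big(C_0e^{C_0R}+R^{-1}\big)\norm{\widehat{\chi'U}(\mu)}_E+R^{-1}\norm{\widehat{\chi U'}(\mu)}_E .
\]
Take $L^2$ norms in $\mu$ and apply Plancherel's theorem. It holds for $\norm{\cdot}_E$, which is the norm of $(w,\nabla v)$ in $L^2(\Omega)\times L^2(\Omega_2)^n$. Using the monotonicity above and $\norm{\chi'}_{L^2(0,T)}=\frac\pi T\norm{\chi}_{L^2(0,T)}$, we obtain
\[
\norm{U(T)}_E\leq\frac\pi T\big(C_0e^{C_0R}+R^{-1}\big)\norm{U_0}_E+R^{-1}\norm{\A U_0}_E .
\]
Choose $R=\log(T+2)/(2C_0)$. Then $e^{C_0R}=\sqrt{T+2}$, and the right-hand side is at most $C\norm{U_0}_{D(\A)}/\log(T+2)$.\hfill$\square$

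\begin{rema}
The smoothness of $\gamma$ and the condition $\gamma\subset\subset\Omega$ served only to pass from (\ref{sys}) to its weak form. Keep $\Omega$ smooth, and let $\Omega_1\subset\Omega$ be any nonempty open set with Lipschitz boundary, so that $\gamma$ may meet $\Gamma$. Read $H^1_{\Gamma_2}(\Omega_2)$ as the space of functions whose extension by zero lies in $H^1(\R^n\setminus\overline\Omega_1)$, and take Lemma \ref{weak} as the definition of $\A$. Then Theorems \ref{TR} and \ref{DE} hold with the same proofs.
\end{rema}

\section*{Appendix A: Proof of Lemma \ref{ext}}

Let $B$ be an open ball containing $\overline\Omega$. The set $\mathcal O=B\setminus\overline\Omega_1$ is bounded and has Lipschitz boundary, so it has finitely many components. Extending $v$ by zero outside $\Omega$ gives an element of $H^1(\mathcal O)$. On each component of $\mathcal O$ contained in $\Omega$, subtract its mean value. On every other component it vanishes on a fixed nonempty open set. By Poincar\'e's inequality, the resulting function has $H^1(\mathcal O)$ norm at most $C\norm{\nabla v}_{\Omega_2}$.

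Apply a bounded extension operator $H^1(\mathcal O)\to H^1(B)$. The extended function vanishes in $B\setminus\overline\Omega$, so its restriction $\tilde v$ to $\Omega$ lies in $H^1_0(\Omega)$ and has the required properties.\hfill$\square$

\section*{Appendix B: Proof of Lemma \ref{wt}}

We follow the construction of \cite{FI}. If $n=1$, take $\psi(x)=-(x-x_0)^2$ with $x_0\in\omega$.

Let $n\geq2$, and choose a real function $\rho\in C^\infty(\R^n)$ with $\partial_\nu\rho=-1$ on $\Gamma$. By Sard's theorem, the map $\nabla\rho$ has a regular value $\ell$ with $\abs{\ell}<1$. The function $\psi_0(x)=\rho(x)-\ell\cdot x$ satisfies $\partial_\nu\psi_0<0$ on $\Gamma$. Its critical points in $\overline\Omega$ are nondegenerate, hence finite in number, and they all lie in $\Omega$.

The compactly supported diffeomorphisms of a connected open set $\mathcal O$ act transitively on it. Indeed, the flows of cut-off constant vector fields show that every orbit is open. Given one critical point, take for $\mathcal O$ the set $\Omega$ with the other critical points removed, which is connected because $n\geq2$. We can thus move this point into $\omega$ while fixing the others. Repeating the operation gives a diffeomorphism $\Phi$ of $\overline\Omega$, equal to the identity near $\Gamma$, that sends every critical point into $\omega$. Take $\psi=\psi_0\circ\Phi^{-1}$.\hfill$\square$

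\end{document}
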